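# Symbolic extensions and uniform generators for flows, by counting words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burguet proved that a regular flow with the small flow boundary property has a symbolic extension (and, if aperiodic, a uniform generator) exactly when its time-$t$ map has a symbolic extension, and that this is invariant under orbit equivalence. We give a short proof that uses neither invariant measures nor entropy. It does not need the small flow boundary property.

## 1. Definitions and results

All spaces are compact metric, all alphabets are finite, and logarithms are to base 2. A *system* $(X,T)$ is a homeomorphism of $X$. A continuous flow $\Phi=(\phi_t)$ is *regular* if it has no fixed point. A system or flow is *aperiodic* if it has no periodic point, fixed points included.

A *symbolic extension* of $(X,T)$ is a continuous equivariant surjection $\pi:(Y,\sigma)\to(X,T)$ from a two-sided subshift. A *symbolic extension* of a flow is a continuous equivariant surjection from the suspension $Y_r$ of a subshift $Y$ under a continuous roof $r>0$. Such a map has the form $(y,s)\mapsto\phi_s\pi(y)$. It is therefore the same thing as a triple $(Y,r,\pi)$, with $\pi:Y\to X$ continuous, such that
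$$\pi(\sigma y)=\phi_{r(y)}\pi(y)\ \text{ for all }y,\qquad \pi(Y)\text{ meets every orbit.}\tag{1}$$

A *section* (global cross-section) is a set $S\subset X$ for which there are $0<a<b$ such that the times at which any orbit visits $S$ form a bi-infinite sequence with gaps in $(a,b]$. Let $t_S$ and $T_S$ be the return time and return map. A *uniform generator* of the flow is a Borel section $S$ with a finite Borel partition $P$, such that $x\in S$ and $t_S(x)$ are uniformly continuous functions of the name $(P(T_S^ix))_{i\in\mathbb Z}$. This is the definition in [5, §3.1].

Having a uniform generator is equivalent to having a symbolic extension with a Borel equivariant right inverse, and [5] uses both forms. Indeed, given $(S,P)$, extend the two functions to the closure $Y$ of the set of names. This gives $\pi$ and $r$ satisfying (1), with right inverse
$$\phi_sx\mapsto(\text{name of }x,\ s),\qquad x\in S,\ 0\le s<t_S(x).$$
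This map, $t_S$ and $T_S^{\pm1}$ are Borel, because the flow map is injective on $S\times[u,u+a]$ for each $u$, and injective continuous images of Borel sets are Borel. Conversely, given a right inverse, pull back the base $Y\times\{0\}$ and its zero-coordinate partition.

An *orbit equivalence* is a homeomorphism that sends orbits onto orbits and preserves their orientation.

**Theorem 1.** *Let $(X,\Phi)$ be a flow.*

*(a) For each $t\ne0$, the flow has a symbolic extension if and only if $\phi_t$ has one.*

*(b) If the flow is aperiodic, it has a uniform generator if and only if it has a symbolic extension.*

*(c) Among regular flows, having a symbolic extension and having a uniform generator are both invariant under orbit equivalence.*

This contains Burguet's main theorem [5, Theorem 1.1]. Part (b) comes from the following discrete statement, which we also prove from scratch.

**Theorem 2.** *An aperiodic system that has a symbolic extension has one with a Borel equivariant right inverse.*

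### Previous results

Boyle and Downarowicz [3] showed that the existence of a symbolic extension of $\phi_t$ does not depend on $t\neq0$.

Burguet [5] proved Theorem 1 for regular flows with the small flow boundary property. His proof constructs a strongly isomorphic zero-dimensional extension and develops entropy structures and superenvelopes for flows. It then applies the Symbolic Extension Entropy Theorem of Boyle and Downarowicz [2] and its refinement by Burguet and Downarowicz [6]. That refinement gives Theorem 2 for zero-dimensional systems. With a universally measurable right inverse, it also covers systems with an isomorphic zero-dimensional extension, such as those with the small boundary property.

Burguet and Shi [7] removed the boundary hypothesis from (a) and from the symbolic extension half of (c). They keep the entropy theory of [2, 5] and add the principal zero-dimensional extensions of [9]. They do not treat uniform generators.

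Gutman and Shi [10] verified the boundary hypothesis for finite-dimensional regular flows with countably many periodic orbits. See [8] for recent work on this hypothesis.

### What is new

Two elementary lemmas, Lemmas 4 and 5, replace all of this machinery. The only dynamical result we quote is the classical existence of a closed section [1], which [5] also uses. We need it only in §5.

Theorem 1(b), the generator half of (c), and Theorem 2 are proved with no boundary or dimension hypothesis. To my knowledge they are new in this generality. I do not claim an example of an aperiodic flow that has a symbolic extension and fails the boundary hypothesis.

The earlier papers also determine the possible entropies of the extensions, and [5, Theorem 1.2] treats three-set generators. Those are separate results and are not reproved here.

Several ideas are borrowed. Writing finer data into unused positions is standard in this subject; see for example [4]. The markers are a Borel version of Krieger's [11]. Our word counts play the role of the "oracle" of [2]. Colouring a graph to encode data for a decoder with side information goes back to Witsenhausen [12]. The constant roof in §3 and the change of roof in §6 appear in [7].

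## 2. Codes and storage

Call a map $c:X\to B^{\mathbb Z}$, with $B$ finite, a *code* for $(X,T)$ if for each $\varepsilon>0$ there is $R$ such that, for all $x,x',i,i'$,
$$\sigma^ic(x)=\sigma^{i'}c(x')\text{ on }[-R,R]\quad\Longrightarrow\quad d(T^ix,T^{i'}x')\le\varepsilon .$$
A code need not be measurable or equivariant.

**Lemma 3.** *If $c$ is a code, then $(X,T)$ has a symbolic extension $\pi$ with $\pi\circ c=\mathrm{id}$.*

*Proof.* The map $\sigma^ic(x)\mapsto T^ix$ is well defined, uniformly continuous, equivariant and onto. Extend it to the closure of its domain. ∎

A *hierarchy* is a sequence of partitions of $\mathbb Z$ into finite intervals, called $k$-*blocks* for $k=0,1,\dots$. The 0-blocks are the singletons, and each $(k+1)$-block is a union of $k$-blocks. Blocks of different levels are regarded as distinct. Write $J\preceq I$ if $J\subset I$ and the level of $J$ is at most that of $I$. A *labelling* gives each block $I$ a positive integer $w_I$.

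**Lemma 4 (storage).** *Fix positive integers $C,L_0,L_1,\dots$, and consider the labelled hierarchies in which every $k$-block $I$ satisfies*
$$|I|\le L_k,\qquad\sum_{J\preceq I}(2+\log w_J)\le C|I|.\tag{2}$$
*There are an alphabet $B$, integers $0=R_0<R_1<\cdots$, and a shift-commuting rule assigning a sequence $c\in B^{\mathbb Z}$ to each of them, with the following properties.*

- *The window $c|_{[-R_k,R_k]}$ determines the $k$-block $I$ containing $0$, all blocks $J\preceq I$, and their labels.*
- *If the blocks and labels are Borel functions of a parameter, so is $c$.*

*Proof.* Put $C$ slots at each integer, and order all slots from left to right. At stage $k=0,1,\dots$, do the following in each $k$-block $I$. Into its leftmost empty slots write the binary digits of $w_I$, followed by an end mark. The mark is "stop" if $I$ is the last $k$-block of its $(k+1)$-block, and "comma" otherwise. This takes at most $2+\log w_I$ slots, so by (2) there is room. Slots that are never used receive $0$.

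This defines $c$ over the alphabet $B=\{0,1,\text{comma},\text{stop}\}^C$. The rule commutes with the shift. It is Borel because the state of a slot after a given stage depends on finitely many blocks and labels, and changes at most once.

Put $R_{k+1}=R_k+L_{k+1}$. We show by induction that $c|_{[-R_k,R_k]}$ determines the stated data, including the end marks. For $k=0$, read the slots at $0$ up to the first end mark.

Assume the claim for $k$. By translation, $c|_{[-R_{k+1},R_{k+1}]}$ determines these data for every $k$-block meeting $[-L_{k+1},L_{k+1}]$. The end marks of these $k$-blocks locate the $(k+1)$-block $I$ containing $0$. We also know which slots of $I$ were filled at stages $\le k$. Reading the other slots of $I$ up to the first end mark gives $w_I$ and its mark. ∎

## 3. Proof of Theorem 1(a)

Reversing sequences turns a symbolic extension of $T$ into one of $T^{-1}$, so assume $t>0$. If $\pi:Y\to X$ is a symbolic extension of $\phi_t$, then (1) holds with $r\equiv t$.

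Conversely, let $(Y,r,\pi)$ satisfy (1), and put $M=\max r$. For each $x\in X$, choose a point of $Y_r$ above it and follow that point at the times $it$, $i\in\mathbb Z$. This gives $y\in Y$, nondecreasing integers $n_i$, and heights $s_i\in[0,M)$ with
$$\phi_{it}x=\phi_{s_i}\pi(\sigma^{n_i}y),\qquad s_i=s_j+(i-j)t-\sum_{n_j\le n<n_i}r(\sigma^ny)\quad(j\le i).\tag{3}$$
In particular,
$$\frac{(i-j)t-M}{M}\le n_i-n_j\le\frac{(i-j)t+M}{\min r}.\tag{4}$$
So the possibly empty words $y|_{[n_i,n_{i+1})}$ belong to a finite list that does not depend on $x$.

Use the dyadic hierarchy, whose $k$-blocks are the intervals $[j,j+2^k)$ with $2^k\mid j$. Label the 0-block $\{i\}$ by the position of $y|_{[n_i,n_{i+1})}$ in the list. For $k\ge1$, label $[j,j+2^k)$ by
$$1+\lfloor 2^ks_j/M\rfloor\le 2^k .$$
Since $\sum_k(2+k)2^{-k}<\infty$, condition (2) holds with constants independent of $x$. Let $c(x)$ be the sequence given by Lemma 4. We check that $c$ is a code for $\phi_t$.

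Fix $k\geq 1$, and suppose $\sigma^ic(x)=\sigma^{i'}c(x')$ on $[-R,R]$, where $R\ge R_k$. Use primes for the data of $x'$. By the 0-labels and (4), the sequences $\sigma^{n_i}y$ and $\sigma^{n'_{i'}}y'$ agree at all coordinates $n$ with $|n|\le Rt/M-1$.

Let $j$ and $j'$ be the left ends of the $k$-blocks containing $i$ and $i'$. By Lemma 4,
$$i-j=i'-j'<2^k,\qquad n_i-n_j=n'_{i'}-n'_{j'},\qquad|s_j-s'_{j'}|\le2^{-k}M.$$
Thus the sums in (3) for $x$ and $x'$ have the same number of terms, and by (4) this number is bounded in terms of $k$. Uniform continuity of $r$ gives
$$|s_i-s'_{i'}|\le2^{-k}M+o(1)\qquad(R\to\infty),$$
uniformly in $x,x',i,i'$. Since $k$ is arbitrary and $(y,s)\mapsto\phi_s\pi(y)$ is uniformly continuous on $Y\times[0,M]$, the map $c$ is a code. Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem 2

Let $\pi:Y\to X$ be a symbolic extension of the aperiodic system $(X,T)$, with $Y\subset A^{\mathbb Z}$. We may assume $d\le1$ and $\lambda:=\log|A|\ge1$. By Lemma 3, it suffices to construct a Borel equivariant code.

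The label of a block will halve the uncertainty about the orbit on that block. Its size will be bounded by a ratio of word counts, and these ratios will telescope.

For a finite interval $I\subset\mathbb Z$ and $k\in\mathbb Z$, put
$$d_I(x,x')=\max_{i\in I}d(T^ix,T^ix'),\qquad N_k(x,I)=\#\{y|_I:\ y\in Y,\ d_I(\pi y,x)\le2^{-k}\}.$$
Since $\pi$ is onto, and a word is determined by its pieces,
$$1\le N_k(x,I)\le|A|^{|I|},\qquad N_k(x,I)\le\prod_JN_k(x,J)\tag{5}$$
whenever the intervals $J$ partition $I$. For $k\ge1$, choose an integer $m_k\ge 0$ such that $d(\pi y,\pi y')\le2^{-k}$ whenever $y=y'$ on $[-m_k,m_k]$.

**Lemma 5 (halving).** *For each $k\ge1$ and each finite interval $I$, there is a Borel function $w=w_{k,I}:X\to\{1,2,\dots\}$ such that:*

*(i) if $w(x)=w(x')$ and $d_I(x,x')\le12\cdot2^{-k}$, then $d_I(x,x')\le6\cdot2^{-k}$;*

*(ii) $w(x)\le|A|^{2m_k}\,N_{k-5}(x,I)/N_k(x,I)$ for all $x$.*

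*Proof.* Put $\rho=2^{-k}$. Choose points $p_1,p_2,\dots$ successively, with $p_j$ maximizing $N_k(\cdot,I)$ among the points at $d_I$-distance more than $3\rho$ from all earlier ones. The maximum exists because $N_k(\cdot,I)$ takes finitely many values. The process stops by compactness.

Let $j(x)$ be the first $j$ with $d_I(x,p_j)\le3\rho$. This is a Borel function on $X$. The point $x$ was a candidate at steps $1,\dots,j(x)$, so
$$N_k(p_i,I)\ge N_k(x,I)\qquad\text{for }i\le j(x).\tag{6}$$

Let $E_j=\{i\le j: d_I(p_i,p_j)\le18\rho\}$. Colour the indices in order, giving $j$ the least positive integer not used on $E_j\setminus\{j\}$. Let $w(x)$ be the colour of $j(x)$. Then $w$ is Borel and $w(x)\le|E_{j(x)}|$.

(i) The points $p_{j(x)}$ and $p_{j(x')}$ are within $18\rho$ of each other, and their indices have the same colour. Hence $j(x)=j(x')$, and $d_I(x,x')\le6\rho$.

(ii) Let $I^+$ be $I$ enlarged by $m_k$ places at each end, and put
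$$W_i=\{y|_{I^+}:\ y\in Y,\ d_I(\pi y,p_i)\le\rho\}.$$
These sets are pairwise disjoint, since a word in $W_i\cap W_{i'}$ gives $d_I(p_i,p_{i'})\le3\rho$ by the choice of $m_k$.

Let $i\in E_{j(x)}$. Then $|W_i|\ge N_k(x,I)$ by (6). Moreover, each $y$ in the definition of $W_i$ satisfies $d_I(\pi y,x)\le\rho+18\rho+3\rho<2^5\rho$. A word on $I$ has $|A|^{2m_k}$ extensions to $I^+$, so
$$|E_{j(x)}|\,N_k(x,I)\le\Big|\bigcup_{i\in E_{j(x)}}W_i\Big|\le|A|^{2m_k}N_{k-5}(x,I).\qquad∎$$

Choose these functions for intervals $I$ starting at $0$, and put $w_{k,i+I}=w_{k,I}\circ T^i$. Properties (i) and (ii) are preserved by this translation.

**The hierarchy.** Put $\ell_k=2^k(1+m_k)$, $L_0=1$ and $L_k=L_{k-1}+2\ell_k$. We construct Borel sets $X=F_0\supset F_1\supset\cdots$ such that, for $k\ge1$, the visits of every orbit to $F_k$ form a bi-infinite sequence with gaps in $[\ell_k,L_k]$.

Suppose $F_{k-1}$ is given. By aperiodicity and compactness, $X$ has a finite open cover $U_1,\dots,U_n$ with $U_j\cap T^iU_j=\emptyset$ for $0<i<\ell_k$. Start with the empty set. For $j=1,\dots,n$, add those points of $F_{k-1}\cap U_j$ that are not of the form $T^iz$ with $|i|<\ell_k$ and $z$ added at an earlier step. Call the result $F_k$. Visits to $F_k$ are at least $\ell_k$ apart, and every visit to $F_{k-1}$ is within $\ell_k$ of one of them. This gives the required gaps.

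The $k$-blocks of $x$ are the intervals $[i,i')$ between consecutive visits of its orbit to $F_k$. Label the 0-blocks by $1$. For $k\ge1$, label a $k$-block $J$ by $w_J=w_{k,J}(x)$. This labelled hierarchy depends on $x$ in a Borel and equivariant way.

**The labels fit.** Fix $x$ and one of its $K$-blocks $I$. Write $\sum^{(k)}$ for a sum over the $k$-blocks $J\subset I$. Put
$$H_k=\sum\nolimits^{(k)}\log N_k(x,J)\quad(1\le k\le K),\qquad H_k=\lambda|I|\quad(k\le0).$$
By (5), every $H_k$ is nonnegative, and
$$\sum\nolimits^{(k)}\log N_{k-5}(x,J)\le H_{k-5}\qquad(1\le k\le K).$$
Indeed, for $k>5$ split each $J$ into $(k-5)$-blocks, and for $k\le5$ use the bound $|A|^{|J|}$.

There are at most $|I|/\ell_k$ blocks of level $k$ in $I$. So Lemma 5(ii) gives
$$\sum\nolimits^{(k)}(2+\log w_J)\le\frac{2+2\lambda m_k}{\ell_k}|I|+H_{k-5}-H_k\le2^{1-k}\lambda|I|+H_{k-5}-H_k .$$
Sum over $1\le k\le K$. The differences telescope to at most $H_{-4}+\dots+H_0=5\lambda|I|$. Adding $2|I|$ for the 0-blocks, we get
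$$\sum_{J\preceq I}(2+\log w_J)\le(2+7\lambda)|I|.$$
Thus (2) holds, and Lemma 4 gives a Borel equivariant map $c:X\to B^{\mathbb Z}$.

**The map $c$ is a code.** Suppose $c(x)=c(x')$ on $[-R_K,R_K]$. Then $x$ and $x'$ have the same $K$-block $I\ni0$, the same blocks $J\preceq I$, and the same labels on them. We claim that $d_J(x,x')\le6\cdot2^{-k}$ for every $k$-block $J\preceq I$.

For $k=0$ this holds because $d\le1$. If it holds for $k-1$, then taking the maximum over the $(k-1)$-blocks in $J$ gives $d_J(x,x')\le12\cdot2^{-k}$. Lemma 5(i) then gives the claim for $k$.

Hence $d(x,x')\le6\cdot2^{-K}$. Since $c$ is equivariant, it is a code. ∎

## 5. Proof of Theorem 1(b)

We saw in §1 that a uniform generator gives a symbolic extension. For the converse we use the following classical fact.

**Fact** (Bowen–Walters [1, Lemma 7]; see also [10, §2.5]). *For a regular flow there are $\zeta,b>0$ and finitely many pairwise disjoint closed sets $S_i$ such that $S_i\cap\phi_{[-\zeta,\zeta]}(x)=\{x\}$ for all $x\in S_i$, and $X=\phi_{[0,b]}(\bigcup_iS_i)$.*

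Let $\Phi$ be aperiodic and have a symbolic extension. The $S_i$ are at positive distance from each other, so their union $S$ is a closed section, with gaps in some $(a,b]$. We use repeatedly that a map between compact metric spaces with closed graph is continuous.

The return map $T_S$ may be discontinuous, so we replace it by the shift on the compact space
$$Z=\{z\in S^{\mathbb Z}:\ z_{i+1}\in\phi_{[a,b]}(z_i)\text{ for all }i\}.$$
Since $\Phi$ is aperiodic, so is $(Z,\sigma)$, and there is a unique $\tau(z)\in[a,b]$ with $z_1=\phi_{\tau(z)}z_0$. Also, for $x$ in the compact set $\phi_{[-a,0]}(S)$, the arc $\phi_{[0,a]}(x)$ meets $S$ in a unique point $q(x)$. The maps $\tau$ and $q$ have closed graphs, so they are continuous.

We first show that $Z$ has a symbolic extension. By (a), $\phi_a$ has a symbolic extension $\pi:Y\to X$. Given $z\in Z$, write $z_i=\phi_{t_i}z_0$, choose $y\in\pi^{-1}(z_0)$, and put
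$$n_i=\lfloor t_i/a\rfloor,\qquad c(z)_i=y|_{[n_i,n_{i+1})}.$$
These words have lengths between $1$ and $1+b/a$, so they form a finite alphabet. The window of $c(z)$ of radius $R$ around $i$ determines $\sigma^{n_i}y$ on $[-R,R]$. Moreover,
$$z_i=q(\pi\sigma^{n_i}y).$$
By uniform continuity of $q$ and $\pi$, a sufficiently long window therefore determines $z_i$, and any prescribed number of its neighbours, to any prescribed accuracy. So $c$ is a code for $Z$.

By Lemma 3 and Theorem 2, there is a symbolic extension $\pi':Y'\to Z$ with a Borel equivariant right inverse $\psi$. Let $\iota:S\to Z$ be the Borel map $x\mapsto(T_S^ix)_i$, and partition $S$ according to the symbol $\psi(\iota x)_0$. Since $\iota\circ T_S=\sigma\circ\iota$, the name of $x$ is $v=\psi(\iota x)$. Both
$$x=\pi'(v)_0\qquad\text{and}\qquad t_S(x)=\tau(\pi'v)$$
are uniformly continuous functions of $v$. So this partition is a uniform generator. ∎

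## 6. Proof of Theorem 1(c)

Let $\Phi$ and $\Phi'$ be orbit equivalent regular flows, and identify their spaces by the equivalence. They then have the same oriented orbits. Thus for each $x$ there is an increasing homeomorphism $h(x,\cdot)$ of $\mathbb R$ with
$$h(x,0)=0,\qquad\phi_tx=\phi'_{h(x,t)}x .$$
On a periodic orbit, it is the lift of an orientation-preserving circle homeomorphism. It is classical that $h$ is jointly continuous, and we include the argument.

There is $\alpha>0$ such that $\phi'_sx\ne x$ for all $x$ and all $0<s\le2\alpha$. Otherwise a limit of points with periods tending to $0$ would be fixed. By compactness, there is $\delta>0$ such that $\phi_tx\ne\phi'_{\pm\alpha}x$ for all $x$ and all $|t|\le\delta$.

For such $t$, the intermediate value theorem gives $|h(x,t)|<\alpha$. Hence $h(x,t)$ is the unique $s\in[-\alpha,\alpha]$ with $\phi_tx=\phi'_sx$. So $h$ has closed graph on $X\times[-\delta,\delta]$, and is continuous there.

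The function
$$u\mapsto h(x,t+u)-h(x,t)-h(\phi_tx,u)$$
is continuous, vanishes at $0$, and takes values in the discrete group $\{s:\phi'_sx=x\}$. So it vanishes identically. This identity extends the continuity of $h$ to $X\times\mathbb R$.

Now if $(Y,r,\pi)$ satisfies (1) for $\Phi$, then $(Y,r',\pi)$ satisfies (1) for $\Phi'$, with the positive continuous roof
$$r'(y)=h(\pi y,r(y)).$$

Finally, let $(S,P)$ be a uniform generator for $\Phi$, with gaps in $(a,b]$. Under $\Phi'$ the set $S$ has the same return map, hence the same names, and its return time is $h(x,t_S(x))$. On $X\times[a,b]$, the function $h$ is uniformly continuous and lies between two positive constants. So $S$ is a section for $\Phi'$, and $(S,P)$ is a uniform generator for $\Phi'$. ∎
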